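\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\n}{\mathrm{n}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\setlength{\parindent}{0pt}
\setlength{\parskip}{4pt}

\begin{center}
\Large\textbf{FLUID-RIGID BODY INTERACTION IN INCOMPRESSIBLE MAGNETOHYDRODYNAMICS: A SHORT EXISTENCE PROOF}
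\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{center}
\Large\textbf{Abstract}
\end{center}

We give a short proof of the theorem of Bene\v{s}ov\'a, Ne\v{c}asov\'a, Scherz and Schl\"omerkemper on weak solutions for an insulating rigid body in an incompressible, electrically conducting fluid of variable density. Their proof uses a time discretization, a regularization and a penalization. Ours uses only a time discretization, in which each step is linear and the constraints in the solid hold exactly. Strong convergence of the velocity and of the magnetic induction follows from one argument, carried out at a fixed time and thus for a fixed position of the body. The body may be merely Lipschitz, and the container need not be simply connected.

{\centering \section{Introduction}\par}

We consider a rigid insulator which moves freely in a container filled with a viscous, incompressible, electrically conducting fluid. Bene\v{s}ov\'a, Ne\v{c}asov\'a, Scherz and Schl\"omerkemper \cite[Theorem 1.1]{BNSS} showed that this problem has a weak solution with an energy inequality until the body first touches the wall. The purpose of this article is a simpler proof. The statement in the arXiv version of \cite{BNSS} leaves one compatibility condition implicit and has misprinted constants in the energy inequality. We correct both points and show that the statement fails otherwise, see Remark \ref{rem:statement}.

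In \emph{fluid-structure interaction}, weak solutions for a rigid body in a viscous incompressible fluid were constructed up to collisions in \cite{CST,DE,GLS}, and beyond them in \cite{SST,F}. Rigidity is commonly obtained as the limit of a penalization, by a large viscosity \cite{SST,F} or by a Brinkman term \cite{BCM}; see \cite{BN} for a recent use of a penalization. The delicate point is the compactness of the velocities, because the test functions depend on the unknown position of the body. In \cite{SST,F,BCM} it is proved with time-dependent projections onto fields which are rigid near the body.

In \emph{magnetohydrodynamics} an insulator imposes a second moving constraint: the magnetic induction is curl-free in the solid. The proof in \cite{BNSS} combines the Rothe method, five regularizing terms and the Brinkman penalization. It takes three successive limits and relies on the projection lemmas of \cite{BCM,F}. Scherz \cite{Sch} treats compressible fluids with five levels of approximation. Bedrossian, Schang and Weber \cite{BSW} need only a Galerkin approximation for a related geodynamo model, but their solid is a ball rotating in place, so the domains do not move. For the theorem considered here we know of no proof other than that of \cite{BNSS}.

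Our proof has one approximation parameter and rests on two observations. First, once the body and the density have been advanced by one time step, the new velocity and induction can be found \emph{together}, from one linear problem posed in the space of fields which satisfy both constraints. A single identity gives its solvability and the energy inequality. Second, compactness can be checked at each time separately. At almost every time, any $H^1$-bounded subsequence of the approximate solutions has a strong $L^2$-limit point, and the equations leave only one candidate for it. No projections, fractional Sobolev spaces or Aubin--Lions lemmas occur. Beyond basic functional analysis we use three classical facts, none of which involves a moving domain: the DiPerna--Lions theory of linear transport, the div-curl inequality, and the density of smooth solenoidal fields.

Several ingredients are borrowed. From \cite{BNSS} we keep the idea of discretizing time so that the body, moved by a lagged rigid field, is known before the magnetic test space is chosen. We also keep its use of the Helmholtz decomposition for the magnetic test functions. A density which is continuous in time within a Rothe scheme appears in \cite{Sch}. Time stepping in spaces of velocities which are rigid on the current body is known from numerical analysis \cite{SSTT}, and so is the energy-stable linearization of the magnetic coupling, see for instance \cite{P,DLM} and, for variable density, \cite{BP}. The passage from weak convergence at almost every time to strong convergence follows an idea of Rakotoson and Temam \cite{RT} and Rossi and Savar\'e \cite{RS}. Approximation by fields which are rigid near the body is used in \cite{SST}. Our contribution is to combine these ideas so that regularization, penalization and the projection lemmas all become unnecessary.

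Sections \ref{sec:model} and \ref{sec:main} recall the model and state the theorem. The scheme is set up in Section \ref{sec:scheme} and solved in Section \ref{sec:existence}. Section \ref{sec:limit} contains the limit passage. The Appendix (Section \ref{sec:appendix}) states the three classical facts and justifies Remark \ref{rem:statement}.

\subsection{Model description}\label{sec:model}

The container is a bounded domain $\Omega\subset\R^3$, and $Q:=(0,T)\times\Omega$. At time $t$ the body occupies an isometric copy $S(t)$ of its initial position $S$. Let $Q^S$ be the set of points $(t,x)$ with $x\in S(t)$, and let $Q^F:=Q\setminus\overline{Q^S}$. We write $\D(u):=\frac12(\nabla u+\nabla u^T)$. A \emph{rigid field} is a field $r(x)=a+\omega\times x$ with $a,\omega\in\R^3$. On a connected open set these are exactly the solutions of $\D(r)=0$.

The unknowns are the density $\rho$, the velocity $u$, the pressure $p$, the magnetic induction $B$ and the electric field $E$. With the stress $\mathbb T:=2\nu\D(u)-p\,\mathrm{Id}$, the model of \cite{BNSS} reads
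\begin{align}
\tfrac1\mu\curl B=\sigma(E+u\times B)+J\quad&\text{in }Q^F,\label{eq:first}\\
\curl B=0,\qquad \dv E=0\quad&\text{in }Q^S,\\
\partial_tB+\curl E=0,\qquad \dv B=0\quad&\text{in }Q,\\
\dv u=0,\qquad\partial_t\rho+\dv(\rho u)=0\quad&\text{in }Q,\\
\partial_t(\rho u)+\dv(\rho u\otimes u)=\dv\mathbb T+\rho g+\tfrac1\mu\curl B\times B\quad&\text{in }Q^F.
\end{align}
The viscosity $\nu$, the fluid conductivity $\sigma$ and the permeability $\mu$ are positive constants, and $g$, $J$ are given. The body is carried by $u$, which is rigid on $S(t)$. Newton's laws require that
\begin{equation}\label{eq:last}
\frac{d}{dt}\int_{S(t)}\rho u\cdot r\,dx=\int_{\partial S(t)}\mathbb T\n\cdot r\,dA+\int_{S(t)}\rho g\cdot r\,dx\quad\text{for every rigid field }r,
\end{equation}
where $\n$ is the outer normal. On $\partial\Omega$ one imposes $u=0$, $B\cdot\n=0$ and $E\times\n=0$. The fields $u$, $B$ and $E\times\n$ do not jump across $\partial S(t)$.

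\subsection{Weak formulation and main result}\label{sec:main}

We denote the scalar product and norm of $L^2(\Omega)$, for any number of components, by $(\cdot,\cdot)$ and $\|\cdot\|$. Our convention is $(u\otimes v):\nabla\phi=\sum_{i,j}u_iv_j\partial_j\phi_i$. Set
\[
V:=\{u\in H^1_0(\Omega;\R^3):\dv u=0\},\qquad W:=\{B\in H^1(\Omega;\R^3):\dv B=0,\ B\cdot\n|_{\partial\Omega}=0\}.
\]
Elements of $V$ and test functions are extended by zero. For $B\in L^2(\Omega;\R^3)$, the pair of conditions $\dv B=0$, $B\cdot\n=0$ means that $(B,\nabla q)=0$ for all $q\in H^1(\Omega)$.

Let $\chi(t)$ be the characteristic function of $S(t)$. The space $\mathcal T(\chi,T)$ consists of all $\phi\in\cD([0,T)\times\Omega;\R^3)$ with $\dv\phi=0$ such that $\D(\phi)=0$ near the closure of $\{(t,x):0\le t\le T,\ x\in S(t)\}$. The space $Y(\chi,T)$ consists of all $b\in\cD([0,T)\times\Omega;\R^3)$ such that $\curl b=0$ near the same set.

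\begin{definition}\label{def:weak}
A weak solution of \eqref{eq:first}--\eqref{eq:last} on $[0,T]$ with data $\chi_0,\rho_0,u_0,B_0$ is a quadruple
\begin{gather*}
\chi\in C([0,T];L^p(\Omega;\{0,1\})),\qquad\rho\in C([0,T];L^p(\Omega))\qquad(1\le p<\infty),\\
(u,B)\in L^\infty(0,T;L^2(\Omega))\cap L^2(0,T;V\times W)
\end{gather*}
such that $\chi\D(u)=0$ and $\chi\curl B=0$ a.e.\ in $Q$, and
\begin{align}
-\int_0^T(\chi,\partial_t\Theta)\,dt-(\chi_0,\Theta(0))&=\int_0^T(\chi u,\nabla\Theta)\,dt,\label{eq:chi}\\
-\int_0^T(\rho,\partial_t\psi)\,dt-(\rho_0,\psi(0))&=\int_0^T(\rho u,\nabla\psi)\,dt,\label{eq:rho}\\
-\int_0^T(\rho u,\partial_t\phi)\,dt-(\rho_0u_0,\phi(0))&=\int_0^T\big(\rho u\otimes u-2\nu\D(u),\nabla\phi\big)+\big(\rho g+\tfrac1\mu\curl B\times B,\phi\big)\,dt,\label{eq:mom}\\
-\int_0^T(B,\partial_tb)\,dt-(B_0,b(0))&=\int_0^T\big(-\tfrac1{\sigma\mu}\curl B+u\times B+\tfrac1\sigma J,\curl b\big)\,dt\label{eq:ind}
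\end{align}
for all $\Theta,\psi\in\cD([0,T)\times\Omega)$, $\phi\in\mathcal T(\chi,T)$ and $b\in Y(\chi,T)$.
\end{definition}

This is the notion of solution of \cite{BNSS}. For a pair $U=(u,B)$ we define the energy, the dissipation and the power of the sources (the last depends on $t$ through $g$ and $J$) by
\begin{gather*}
\cE(\rho,U):=\tfrac12(\rho u,u)+\tfrac1{2\mu}\|B\|^2,\qquad
\cR(U):=2\nu\|\D(u)\|^2+\tfrac1{\sigma\mu^2}\|\curl B\|^2,\\
\cP(\rho,U):=(\rho g,u)+\tfrac1{\sigma\mu}(J,\curl B).
\end{gather*}
Integration by parts gives $2\|\D(u)\|^2=\|\nabla u\|^2$ for $u\in V$.

\begin{theorem}\label{thm:main}
Let $\Omega\subset\R^3$ be a bounded $C^{1,1}$ domain, and let $\chi_0$ be the characteristic function of a nonempty Lipschitz domain $S$ with $\overline S\subset\Omega$. Let $T,\sigma,\mu,\nu>0$ and $g,J\in L^\infty(Q;\R^3)$. Assume that $\rho_0\in L^\infty(\Omega)$ and $U_0=(u_0,B_0)\in L^2(\Omega;\R^6)$ satisfy
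\[
0<\underline\rho\le\rho_0\le\overline\rho,\qquad\dv u_0=\dv B_0=0,\qquad B_0\cdot\n|_{\partial\Omega}=0
\]
with constants $\underline\rho,\overline\rho$. Then there are $T'>0$ and a weak solution on $[0,T']$ for which $U=(u,B)$ satisfies
\begin{equation}\label{eq:energy}
\cE(\rho(\tau),U(\tau))+\int_0^\tau\cR(U)\,dt\le\cE(\rho_0,U_0)+\int_0^\tau\cP(\rho,U)\,dt\quad\text{for a.a. }\tau\in[0,T'].
\end{equation}
There are orientation preserving isometries $X(s;t,\cdot)$ of $\R^3$ with
\begin{equation}\label{eq:isometry}
S(t)=X(s;t,S(s))\quad\text{for all }s,t\in[0,T'],
\end{equation}
and one can take
\begin{equation}\label{eq:Tprime}
T'=\sup\{\tau\in[0,T]:\ \dist(S(t),\partial\Omega)>0\text{ for all }t\le\tau\}.
\end{equation}
\end{theorem}

\begin{remark}\label{rem:statement}
In \cite{BNSS} both boundaries are $C^2$ and $\Omega$ is simply connected. Apart from these stronger hypotheses, the statement in the arXiv version differs from ours in two places.
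\begin{itemize}
\item[(i)] The condition $B_0\cdot\n=0$ is not listed there, but it is used in Step 4 of the proof of \cite[Proposition 3.1]{BNSS}. It is necessary for a solution to exist.
\item[(ii)] The energy inequality is printed there with $2\nu|\nabla u|^2$ in place of $2\nu|\D(u)|^2$, and without the factor $\frac1\mu$ in the magnetic energy and in the term containing $J$. For some smooth data no weak solution satisfies that version.
\end{itemize}
Both claims are proved in the Appendix. The compressible counterpart \cite{Sch} includes the condition on $B_0$ and has the same constants as \eqref{eq:energy}.
\end{remark}

{\centering \section{Approximate system}\label{sec:scheme}\par}

For a bounded open set $G\subset\R^3$, which stands for a position of the body, we introduce a Hilbert space of unknowns and a space of smooth test functions:
\begin{align*}
Z(G)&:=\{(u,B)\in V\times W:\ \D(u)=0\text{ and }\curl B=0\text{ a.e. in }G\cap\Omega\},\\
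\cA(G)&:=\{(\phi,b)\in\cD(\Omega;\R^6):\ \dv\phi=0\text{ in }\Omega,\ \ \D(\phi)=0\text{ and }\curl b=0\text{ near }\overline G\}.
\end{align*}
The space $Z(G)$ carries the $H^1$-norm. We do not require $G\subset\Omega$, so the scheme will be defined on all of $[0,T]$ whether or not the discrete body reaches the wall. If $G$ is connected and $(u,B)\in Z(G)$, then the zero extension of $u$ is rigid on $G$.

For $U=(u,B)$, $\tilde U=(\tilde u,\tilde B)$ and $\Phi=(\phi,b)$ set
\begin{align}
\cF(\rho,\tilde U,U;\Phi):={}&\big(\rho u\otimes\tilde u-2\nu\D(u),\nabla\phi\big)-\tfrac1{\sigma\mu^2}(\curl B,\curl b)\nonumber\\
&+\tfrac1\mu(\curl B\times\tilde B,\phi)+\tfrac1\mu(u\times\tilde B,\curl b).\label{eq:F}
\end{align}
This expression is bilinear in $U$ and $\Phi$. Write $m:=(\rho u,\frac1\mu B)$ and $m_0:=(\rho_0u_0,\frac1\mu B_0)$ for the pairs of momenta. Adding $\frac1\mu$ times \eqref{eq:ind} to \eqref{eq:mom}, we see that these two equations are equivalent to
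\begin{equation}\label{eq:combined}
-\int_0^T(m,\partial_t\Phi)\,dt-(m_0,\Phi(0))=\int_0^T\cF(\rho,U,U;\Phi)+\cP(\rho,\Phi)\,dt.
\end{equation}

Let $h=T/N$ with $N\in\mathbb N$, and put $t_k:=kh$ and $I_k:=(t_{k-1},t_k]$. For $t\in I_k$ we write $t^-:=t_{k-1}$ and $t^+:=t_k$. We start from $X_h(0,\cdot)=\mathrm{Id}$, $S^0=S$, $\rho_h(0)=\rho^0=\rho_0$, $U^0=U_0$ and $m^0=m_0$. Step $k\in\{1,\dots,N\}$ uses the lagged pair
\[
\tilde U^1:=0,\qquad\tilde U^k:=U^{k-1}\quad(k\ge2),
\]
which belongs to $Z(S^{k-1})$. Because $\tilde U^1=0$, the initial data need no smoothing. The step has three parts.

\begin{itemize}
\item \emph{Body.} Let $r^k(x)=a^k+\omega^k\times x$ be the rigid field which equals $\tilde u^k$ on $S^{k-1}$. Continue $X_h$ to $I_k$ by
\begin{equation}\label{eq:Xh}
\partial_tX_h(t,x)=r^k(X_h(t,x)),\qquad\text{and set}\quad S_h(t):=X_h(t,S),\quad S^k:=S_h(t_k).
\end{equation}
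\item \emph{Density.} Continue $\rho_h$ to $I_k$ by
\begin{equation}\label{eq:rhoh}
\partial_t\rho_h+\dv(\rho_h\tilde u^k)=0,\qquad\text{and set}\quad\rho^k:=\rho_h(t_k).
\end{equation}
\item \emph{Velocity and induction.} Find $U^k=(u^k,B^k)\in Z(S^k)$ such that the pair $m^k:=(\rho^ku^k,\frac1\mu B^k)$ satisfies
\begin{equation}\label{eq:step}
(m^k-m^{k-1},\Phi)=\int_{I_k}\cF(\rho_h,\tilde U^k,U^k;\Phi)+\cP(\rho_h,\Phi)\,dt\quad\text{for all }\Phi\in Z(S^k).
\end{equation}
\end{itemize}

The mass flux $\rho_h\tilde u^k$ is the same in \eqref{eq:rhoh} and \eqref{eq:step}, and the lagged field $\tilde B^k$ is the same in both coupling terms. These two choices preserve the cancellations of the continuous energy balance, which is why no regularization is needed.

We denote by $U_h$, $\tilde U_h$, $m_h$, $r_h$ the functions of time which equal $U^k$, $\tilde U^k$, $m^k$, $r^k$ on $I_k$. Constants $c$ depend only on the data.

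{\centering \section{Existence of the approximate solution}\label{sec:existence}\par}

\begin{proposition}\label{prop:scheme}
The scheme \eqref{eq:Xh}--\eqref{eq:step} has a solution. Each $X_h(t,\cdot)$ is an orientation preserving isometry, $\underline\rho\le\rho_h\le\overline\rho$, and \eqref{eq:step} also holds for all $\Phi\in\cA(S^k)$. Moreover,
\begin{gather}
\cE(\rho^k,U^k)+\int_0^{t_k}\cR(U_h)\,dt\le\cE(\rho_0,U_0)+\int_0^{t_k}\cP(\rho_h,U_h)\,dt\qquad(k=1,\dots,N),\label{eq:discreteenergy}\\
\sup_{0<t\le T}\|U_h(t)\|^2+\int_0^T\|U_h\|_{H^1}^2\,dt\le c.\label{eq:bound}
\end{gather}
The bound \eqref{eq:bound} holds for $\tilde U_h$ as well.
\end{proposition}

\begin{proof}
\textbf{Step 1: Solvability.} Suppose that the first $k-1$ steps have been carried out. The flow of a rigid field consists of orientation preserving isometries, which settles \eqref{eq:Xh}. Lemma \ref{lem:transport} provides $\rho_h$ on $I_k$ with the stated bounds. Testing \eqref{eq:rhoh} with $\frac12|u|^2$ for $u\in\cD(\Omega;\R^3)$ gives
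\begin{equation}\label{eq:flux}
\int_{I_k}(\rho_hu\otimes\tilde u^k,\nabla u)\,dt=\frac12\int_\Omega(\rho^k-\rho^{k-1})|u|^2\,dx.
\end{equation}
Since $H^1\hookrightarrow L^4$, this identity extends by density to $u\in H^1_0(\Omega;\R^3)$.

Equation \eqref{eq:step} reads $A(U^k,\Phi)=(m^{k-1},\Phi)+\int_{I_k}\cP(\rho_h,\Phi)\,dt$, where
\[
A(U,\Phi):=(\rho^ku,\phi)+\tfrac1\mu(B,b)-\int_{I_k}\cF(\rho_h,\tilde U^k,U;\Phi)\,dt.
\]
The bilinear form $A$ is bounded on $Z(S^k)$, again because $H^1\hookrightarrow L^4$. For $\Phi=U$ the last two terms of \eqref{eq:F} cancel, since the triple product is alternating. Together with \eqref{eq:flux} this yields
\begin{equation}\label{eq:coercive}
A(U,U)=\cE(\rho^k,U)+\cE(\rho^{k-1},U)+h\,\cR(U).
\end{equation}
By Lemma \ref{lem:divcurl}, $A$ is coercive on $Z(S^k)$. The Lax--Milgram lemma gives $U^k$.

\textbf{Step 2: Energy.} Take $\Phi=U^k$ and use \eqref{eq:coercive} together with Young's inequality in the form $(m^{k-1},U^k)\le\cE(\rho^{k-1},U^{k-1})+\cE(\rho^{k-1},U^k)$. We obtain
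\[
\cE(\rho^k,U^k)+h\,\cR(U^k)\le\cE(\rho^{k-1},U^{k-1})+\int_{I_k}\cP(\rho_h,U^k)\,dt,
\]
and summation gives \eqref{eq:discreteenergy}. By Poincar\'e's inequality, $|\cP(\rho_h,U_h)|\le c\,\cR(U_h)^{1/2}\le\frac12\cR(U_h)+c$. Hence \eqref{eq:discreteenergy} and Lemma \ref{lem:divcurl} imply \eqref{eq:bound}. The function $\tilde U_h$ vanishes on $I_1$ and equals $U_h(\cdot-h)$ afterwards, so it obeys the same bound.

\textbf{Step 3: Test functions.} Let $(\phi,b)\in\cA(S^k)$, and let $\nabla q$ be the $L^2$-orthogonal projection of $b$ onto $\nabla H^1(\Omega)$. The field $b-\nabla q$ has zero divergence, zero normal trace and the same curl as $b$. By Lemma \ref{lem:divcurl}, $(\phi,b-\nabla q)\in Z(S^k)$. Replacing $b-\nabla q$ by $b$ changes neither side of \eqref{eq:step}: the right-hand side depends on $b$ only through $\curl b$, and $(B^k-B^{k-1},\nabla q)=0$. For $k=1$ the last identity uses the assumptions on $B_0$.
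\end{proof}

{\centering \section{Limit passage with respect to \texorpdfstring{$h\to0$}{h to 0}}\label{sec:limit}\par}

Subsequences are not relabeled. By \eqref{eq:bound} we may assume that
\begin{equation}\label{eq:weak}
U_h,\ \tilde U_h\rightharpoonup U=(u,B)\quad\text{weakly in }L^2(0,T;V\times W)\text{ and weakly-$*$ in }L^\infty(0,T;L^2(\Omega)).
\end{equation}
The two limits agree because the time shift can be moved onto a test function.

\subsection{Characteristic function}\label{sec:body}

Fix a ball $K\subset S$ with center $x_0$ and radius $d$. Write $X_h(t,x)=y_h(t)+O_h(t)(x-x_0)$ with $O_h(t)\in SO(3)$. On $I_k$ we have $y_h'=r^k(y_h)$ and $O_h'z=\omega^k\times O_hz$ for $z\in\R^3$. In particular $y_h''=\omega^k\times y_h'$, so $|y_h'|$ is constant on $I_k$. Since $r^k=\tilde u^k$ on the ball $X_h(t_{k-1},K)\subset S^{k-1}$,
\[
|K|\Big(|y_h'|^2+\tfrac25d^2|\omega^k|^2\Big)=\int_{X_h(t_{k-1},K)}|r^k|^2\,dx\le\|\tilde u^k\|^2\le c\quad\text{on }I_k.
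\]
Thus $y_h$ and $O_h$ are uniformly Lipschitz, and $r_h$ is uniformly bounded on $Q$. By the Arzel\`a--Ascoli theorem, a subsequence of $(y_h,O_h)$ converges uniformly on $[0,T]$. The limit defines orientation preserving isometries $X(t,\cdot)$, continuous in $t$, with $X(0,\cdot)=\mathrm{Id}$. Put $S(t):=X(t,S)$. There are numbers $\epsilon_h\to0$ such that
\begin{equation}\label{eq:near}
\overline{S_h(s)}\subset\{x:\ \dist(x,S(t))\le c|s-t|+\epsilon_h\}\quad\text{for all }s,t\in[0,T].
\end{equation}
Define $T'$ by \eqref{eq:Tprime}. By continuity of the motion, $T'>0$ and $\overline{S(t)}\subset\Omega$ for $t<T'$.

Let $\chi_h(t)$ and $\chi(t)$ be the characteristic functions of $S_h(t)$ and $S(t)$. The isometry group acts continuously on $L^p(\R^3)$ for $p<\infty$. Therefore $\chi\in C([0,T];L^p(\R^3))$ and
\begin{equation}\label{eq:chiconv}
\chi_h(t),\ \chi_h(t^\pm)\to\chi(t)\quad\text{in }L^p(\R^3),\text{ uniformly in }t.
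\end{equation}
By \eqref{eq:weak} and \eqref{eq:chiconv} we can pass to the limit in $\chi_h(t^+)\D(u_h)=0$ and $\chi_h(t^+)\curl B_h=0$. This gives
\begin{equation}\label{eq:constraint}
U(t)\in Z(S(t))\quad\text{for a.a. }t\in(0,T).
\end{equation}
Differentiating $\int_S\Theta(t,X_h(t,x))\,dx$ in time shows that \eqref{eq:chi} holds with $\chi_h,r_h$ in place of $\chi,u$. By the definition of $r_h$,
\[
\chi_h(t)r_h=\chi_h(t^-)\tilde u_h+\big(\chi_h(t)-\chi_h(t^-)\big)r_h\rightharpoonup\chi u\quad\text{in }L^1(Q).
\]
Hence \eqref{eq:chi} holds.

\subsection{Continuity equation}\label{sec:density}

The density $\rho_h$ solves the transport equation on $[0,T]$ with velocity $\tilde u_h$ and datum $\rho_0$. By \eqref{eq:weak} and Lemma \ref{lem:transport}, it converges in $C([0,T];L^p(\Omega))$, $p<\infty$, to the solution $\rho$ of \eqref{eq:rho}, and $\underline\rho\le\rho\le\overline\rho$. Consequently
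\begin{equation}\label{eq:rhoconv}
\rho_h(t^+)\to\rho(t)\ \text{ in }L^p(\Omega),\text{ uniformly in }t,\qquad m_h\rightharpoonup m=(\rho u,\tfrac1\mu B)\ \text{ in }L^2(Q).
\end{equation}

\subsection{Velocity and magnetic induction}\label{sec:compact}

We first show that, for a fixed position of the body, the test functions determine a constrained pair uniquely.

\begin{lemma}\label{lem:unique}
Let $G$ be a Lipschitz domain with $\overline G\subset\Omega$, and let $\varrho\in L^\infty(\Omega)$ with $\varrho\ge\underline\rho$. If $(w,H)\in Z(G)$ satisfies $(\varrho w,\phi)+\frac1\mu(H,b)=0$ for all $(\phi,b)\in\cA(G)$, then $w=0$ and $H=0$.
\end{lemma}

\begin{proof}
On $G$ we have $w=a+\omega\times x$ for some $a,\omega\in\R^3$. Choose $\zeta\in\cD(\Omega)$ equal to $1$ near $\overline G$ and put
\[
\phi_0:=\tfrac12\curl\big(\zeta\,(a\times x-|x|^2\omega)\big).
\]
Then $\phi_0=a+\omega\times x$ near $\overline G$, so $w-\phi_0$ is a solenoidal element of $H^1_0(\Omega\setminus\overline G)$. By Lemma \ref{lem:dense} it is the limit of solenoidal fields $\phi_j\in\cD(\Omega\setminus\overline G)$, $j\ge1$. Testing with $(\phi_0+\phi_j,0)\in\cA(G)$ and letting $j\to\infty$ gives $(\varrho w,w)=0$, so $w=0$.

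Testing with $(0,b)$ for arbitrary $b\in\cD(\Omega\setminus\overline G)$ gives $H=0$ in $\Omega\setminus\overline G$. Thus $H\in H^1_0(\Omega)$. Since $\curl H=0$ in $G$ and $|\partial G|=0$, we have $\curl H=0$ a.e.\ in $\Omega$. Hence $\|\nabla H\|^2=\|\curl H\|^2+\|\dv H\|^2=0$, and $H=0$.
\end{proof}

\begin{proposition}\label{prop:strong}
Both $U_h$ and $\tilde U_h$ converge to $U$ strongly in $L^2((0,T')\times\Omega)$.
\end{proposition}

\begin{proof}
In Steps 1 and 2 we fix a time $t\in(0,T')$ which satisfies \eqref{eq:constraint} and is a Lebesgue point of $m:(0,T)\to L^2(\Omega)$. Almost every $t\in(0,T')$ has these properties.

\textbf{Step 1: The momenta converge at time $t$.} We claim that
\begin{equation}\label{eq:pointwise}
(m_h(t),\Phi)\to(m(t),\Phi)\quad\text{for every }\Phi\in\cA(S(t)).
\end{equation}
Fix such a $\Phi$. By \eqref{eq:near}, if $\delta>0$ and $h$ are small enough, then $\Phi\in\cA(S_h(s^+))$ for all $s\in[t,t+\delta]$. We may therefore sum \eqref{eq:step} over the steps between $t^+$ and $s^+$. Since $\tilde U_h$ is bounded in $L^\infty(0,T;L^2(\Omega))$,
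\[
|\cF(\rho_h,\tilde U_h,U_h;\Phi)|+|\cP(\rho_h,\Phi)|\le c\,\|\Phi\|_{C^1}\big(1+\|U_h\|_{H^1}\big).
\]
With \eqref{eq:bound} and the Cauchy--Schwarz inequality we obtain
\[
|(m_h(s)-m_h(t),\Phi)|\le c\,\|\Phi\|_{C^1}(\delta+h)^{1/2}\quad\text{for }s\in[t,t+\delta].
\]
Averaging over $s$ and using the weak convergence in \eqref{eq:rhoconv} yields
\[
\limsup_{h\to0}\Big|(m_h(t),\Phi)-\frac1\delta\int_t^{t+\delta}(m(s),\Phi)\,ds\Big|\le c\,\|\Phi\|_{C^1}\delta^{1/2}.
\]
As $t$ is a Lebesgue point, letting $\delta\to0$ proves \eqref{eq:pointwise}.

\textbf{Step 2: Along any subsequence on which $\|U_h(t)\|_{H^1}$ is bounded, $U_h(t)\to U(t)$ in $L^2(\Omega)$.} By Rellich's theorem it suffices to identify the limit $U_*=(u_*,B_*)\in V\times W$ of a further subsequence which converges weakly in $H^1$ and strongly in $L^2$. From $U_h(t)\in Z(S_h(t^+))$ and \eqref{eq:chiconv} we get $U_*\in Z(S(t))$. By \eqref{eq:rhoconv}, $m_h(t)$ converges in $L^1(\Omega)$ to the pair $(\rho(t)u_*,\frac1\mu B_*)$. In view of \eqref{eq:pointwise}, the difference $U_*-U(t)$ satisfies the hypothesis of Lemma \ref{lem:unique} with $G=S(t)$ and $\varrho=\rho(t)$. Hence $U_*=U(t)$.

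\textbf{Step 3: Integration in time.} For $M>0$ let $\Sigma_h:=\{t\in(0,T'):\|U_h(t)\|_{H^1}\le M\}$. By Step 2, the uniformly bounded functions $\mathbf 1_{\Sigma_h}\|U_h-U\|^2$ tend to zero a.e.\ in $(0,T')$. By dominated convergence so do their integrals. Chebyshev's inequality and \eqref{eq:bound} give $|(0,T')\setminus\Sigma_h|\le cM^{-2}$. Since $\|U_h-U\|\le c$ for almost all times, it follows that
\[
\limsup_{h\to0}\int_0^{T'}\|U_h-U\|^2\,dt\le cM^{-2}.
\]
Now let $M\to\infty$. The assertion for $\tilde U_h$ follows from the continuity of translations in $L^2$.
\end{proof}

\subsection{Momentum and induction equations}\label{sec:equations}

Let $\Phi\in\mathcal T(\chi,T')\times Y(\chi,T')$, extended by zero for $t\ge T'$. By compactness there is $\gamma>0$ such that $\D(\phi)$ and $\curl b$ vanish at $(t,x)$ whenever $\dist(x,S(t))<\gamma$. For small $h$, \eqref{eq:near} then gives $\Phi(t_{k-1})\in\cA(S^k)$ for all $k$. We test \eqref{eq:step} with $\Phi(t_{k-1})$ and sum by parts, using $\Phi(T)=0$:
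\[
-\int_0^T(m_h,\partial_t\Phi)\,dt-(m_0,\Phi(0))=\int_0^T\cF\big(\rho_h,\tilde U_h,U_h;\Phi(t^-)\big)+\cP\big(\rho_h,\Phi(t^-)\big)\,dt.
\]
For small $h$ both integrands vanish on $(T',T)$, and $\Phi(t^-)\to\Phi(t)$ in $C^1(\overline\Omega)$ uniformly in $t$. The linear terms converge by \eqref{eq:weak} and Section \ref{sec:density}. Proposition \ref{prop:strong} gives in addition
\[
\rho_hu_h\otimes\tilde u_h\to\rho u\otimes u,\qquad u_h\times\tilde B_h\to u\times B,\qquad\curl B_h\times\tilde B_h\rightharpoonup\curl B\times B
\]
in $L^1((0,T')\times\Omega)$. We arrive at \eqref{eq:combined} with $T'$ in place of $T$.

\subsection{Energy inequality}\label{sec:energy}

Along a further subsequence, $U_h(\tau)\to U(\tau)$ in $L^2(\Omega)$ for almost all $\tau\in(0,T')$. For such $\tau$ we use \eqref{eq:discreteenergy} with $t_k=\tau^+$ and estimate the integral of $\cP$ over $(\tau,\tau^+)$ by \eqref{eq:bound}:
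\[
\cE(\rho_h(\tau^+),U_h(\tau))+\int_0^\tau\cR(U_h)\,dt\le\cE(\rho_0,U_0)+\int_0^\tau\cP(\rho_h,U_h)\,dt+c\,h^{1/2}.
\]
The first term converges to $\cE(\rho(\tau),U(\tau))$ by \eqref{eq:rhoconv} and the bounds on $\rho_h$. The integral of $\cP$ converges, and the integral of $\cR$ is weakly lower semicontinuous. This proves \eqref{eq:energy}.

\subsection{Proof of the main result}

The time $T'>0$ was defined by \eqref{eq:Tprime}. The regularity and the constraints required in Definition \ref{def:weak} follow from \eqref{eq:weak}, \eqref{eq:constraint} and Sections \ref{sec:body}--\ref{sec:density}. These two sections also give \eqref{eq:chi} and \eqref{eq:rho}. Section \ref{sec:equations} gives \eqref{eq:mom} and \eqref{eq:ind} on $[0,T']$, and Section \ref{sec:energy} gives \eqref{eq:energy}. Finally, \eqref{eq:isometry} holds with $X(s;t,\cdot):=X(t,\cdot)\circ X(s,\cdot)^{-1}$. Theorem \ref{thm:main} is proved. \hfill$\Box$

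{\centering \section{Appendix}\label{sec:appendix}\par}

The proof used the following three classical results. The first is the linear transport theory of DiPerna and Lions \cite[Section II]{DL}; for the stability statement in this form see \cite[Theorem 2.4, part 1, and Remark 2.4]{L}.

\begin{lemma}\label{lem:transport}
Let $v\in L^2(0,T;V)$, and let $\varrho_0\in L^\infty(\Omega)$ with $\underline\rho\le\varrho_0\le\overline\rho$. The problem $\partial_t\varrho+\dv(\varrho v)=0$, $\varrho(0)=\varrho_0$ has a unique bounded distributional solution $\varrho[v]$. It belongs to $C([0,T];L^p(\Omega))$ for all $p<\infty$, and $\underline\rho\le\varrho[v]\le\overline\rho$. If $v_j\rightharpoonup v$ in $L^2(0,T;V)$, then $\varrho[v_j]\to\varrho[v]$ in $C([0,T];L^p(\Omega))$ for all $p<\infty$.
\end{lemma}

\begin{lemma}[{\cite[Theorem 2.9]{ABDG}}]\label{lem:divcurl}
Let $\Omega$ be a bounded $C^{1,1}$ domain. If $B,\curl B\in L^2(\Omega;\R^3)$, $\dv B=0$ and $B\cdot\n=0$, then $B\in H^1(\Omega;\R^3)$ and $\|B\|_{H^1}\le c(\|B\|+\|\curl B\|)$.
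\end{lemma}

\begin{lemma}[{\cite[Chapter I, Theorem 1.6]{T}}]\label{lem:dense}
Let $G\subset\R^3$ be a bounded Lipschitz open set. Every solenoidal field in $H^1_0(G;\R^3)$ is an $H^1$-limit of solenoidal fields in $\cD(G;\R^3)$.
\end{lemma}

It remains to justify Remark \ref{rem:statement}, which plays no role in the proof of Theorem \ref{thm:main}. Consider any weak solution satisfying \eqref{eq:isometry}, and put $F_0:=\Omega\setminus\overline S$. For small times the body stays away from any given compact subset of $F_0$. Indeed, $\chi$ is continuous in $L^1$, while a ball of fixed radius centered in $\overline{S(t)}$ meets $S(t)$ in a set whose measure is bounded below. Hence fields in $\cD(F_0;\R^3)$ can be used near $t=0$ as test functions in \eqref{eq:ind} and, if solenoidal, in \eqref{eq:mom}.

\begin{proof}[Proof of Remark \ref{rem:statement}(i)]
The averages $\frac1\tau\int_0^\tau B\,dt$ lie in $W$ and are bounded in $L^2(\Omega)$. By \eqref{eq:ind} they converge to $B_0$ in $\cD'(F_0)$ as $\tau\to0$, and hence weakly in $L^2(F_0)$. Thus $(B_0,\nabla q)=0$ for all $q\in H^1(\Omega)$ which vanish near $\overline S$. Since $\dv B_0=0$, the same holds for compactly supported $q$. Every $q\in H^1(\Omega)$ is a sum of two such functions, so $B_0\cdot\n=0$.
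\end{proof}

\begin{proof}[Proof of Remark \ref{rem:statement}(ii)]
Take $\rho_0=1$, $g=J=0$ and solenoidal $u_0,B_0\in\cD(F_0;\R^3)$. Then $\rho=1$ by Lemma \ref{lem:transport}, and the printed inequality reads
\begin{equation}\label{eq:printed}
\tfrac12\|U(\tau)\|^2+\int_0^\tau\Lambda(U)\,dt\le\tfrac12\|U_0\|^2,\qquad\Lambda(U):=2\nu\|\nabla u\|^2+\tfrac1{\sigma\mu^2}\|\curl B\|^2.
\end{equation}
Testing \eqref{eq:mom} with $u_0$ and \eqref{eq:ind} with $B_0$ gives $(U(\tau)-U_0,U_0)=\int_0^\tau\Gamma(U)\,dt$ for almost all small $\tau$, where
\[
\Gamma(U):=\big(u\otimes u-\tfrac1\mu B\otimes B,\nabla u_0\big)+\nu(u,\Delta u_0)+\tfrac1{\sigma\mu}(B,\Delta B_0)+(u\times B,\curl B_0).
\]
The functional $\Gamma$ is continuous on $L^2(\Omega)$ and bounded on bounded sets. Now \eqref{eq:printed} becomes
\[
\tfrac12\|U(\tau)-U_0\|^2+\int_0^\tau\Gamma(U)+\Lambda(U)\,dt\le0.
\]
It follows that $\|U(\tau)-U_0\|^2\le c\tau$ for almost all small $\tau$. Divide by $\tau$ and let $\tau\to0$. Since $\Lambda$ is lower semicontinuous with respect to $L^2$-convergence,
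\[
0\ge\Gamma(U_0)+\Lambda(U_0)=\nu\|\nabla u_0\|^2+\frac{1-\mu}{\sigma\mu^2}\|\curl B_0\|^2+\frac{\mu-1}{\mu}(u_0\times B_0,\curl B_0).
\]
This fails whenever $B_0=0\ne u_0$, because of the viscous coefficient. For $\mu<1$ it also fails whenever $u_0=0\ne B_0$, because of the missing factor $\frac1\mu$.
\end{proof}

\end{document}
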